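# Multiuser DC Programming Is Inherently Sequential, Even at Constant Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decomposition methods for multiuser difference-of-convex (DC) programs let all users update in parallel, with the aim of making the running time nearly independent of the size of the network. We show that no method can achieve this aim unless P = NC. There are absolute constants $\Delta$ and $\varepsilon>0$ such that finding a profile at which every user is $\varepsilon$-stationary is P-complete, already for box-constrained quadratic programs whose integer coefficients have absolute sum at most $\Delta$ per user. These problems are solvable with a linear number of sequential updates, and in logarithmically many parallel rounds when they are convex. The proof turns probabilistically checkable proofs into objective functions whose stationary points can be controlled.

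We give two applications: i) constant-accuracy stationarity is P-complete for sum-rate maximization in sparse interference networks; and ii) finding a locally maximum cut is P-complete on *unweighted* graphs of *bounded degree*. We also show that networks with a low-dimensional geometry escape the obstruction and can be solved in a constant number of rounds.

## I. Introduction

Resource allocation in a multiuser system usually leads to the minimization of a nonconvex sum of user costs. Global optimization is NP-hard even for power control [4], so the accepted goal is a stationary solution, computed by the users in parallel and with little signaling. Alvarado, Scutari, and Pang [1] obtained provably convergent methods of this kind for DC programs with coupling constraints; see also [2], [3]. Their convergence theorems leave open the question that motivates decomposition: can the time needed to bring *every* user close to stationarity be kept small as the network grows?

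Existing lower bounds do not answer this question.

- The oracle bounds of [5]–[7] hide information in the objective. They do not apply to an explicit quadratic objective, or to a method that exploits its structure.
- Stationarity for quadratic programs is CLS-complete [8] (see also [9]), but at very high accuracy. With bounded data and constant accuracy, the problem is easy sequentially.
- Local search is known to be P-complete with unbounded degrees [10] or unbounded weights [11]. In these constructions, a user must resolve forces that are a vanishing fraction of the largest forces in the system.

For bounded degrees and bounded weights, the strongest recent result points the other way. Balliu *et al.* [12] solve every such local search problem in polylogarithmically many communication rounds, using unlimited messages and unlimited local computation.

In this paper we show that the bounded problem is nevertheless P-complete. The result is a gap theorem in the spirit of the PCP theorem. It covers all parallel algorithms, whatever surrogates, step sizes, or prices they use. We apply it to two problems.

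*1) Sum-rate maximization:* The hardness holds for single-antenna interference networks with gains from a fixed finite set and boundedly many interferers per link. This is a special case of the cognitive radio problem studied in [1].

*2) Selection between two channels:* Here each user wants at least half of its neighbors on the other channel, which is the local max-cut problem. Schäffer and Yannakakis [10] proved its unweighted version P-complete in 1991. We prove that it remains so at bounded degree.

The contributions of the paper are:

- P-completeness of constant-accuracy stationarity for sparse DC programs, with a consequent conditional lower bound for all protocols that use short messages.
- An amplifier that lets a small group of users dictate the state of a much larger group at every approximate stationary point, saddle points included.
- The two applications above, and positive results that delimit the hardness.

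Section II formulates the problem. Section III states the main theorem and its ingredients. Section IV treats distributed implementation, Section V gives the applications, and Section VI concludes. Proofs are in the appendices.

## II. Sparse Multiuser DC Programs

There are $I$ users, and user $i$ chooses a scalar $x_i$. Consider

$$\underset{x\in[0,1]^I}{\text{minimize}}\quad \theta(x)\triangleq\tfrac12x^TQx+b^Tx. \tag{1}$$

**Assumptions.** We call (1) *$\Delta$-sparse* if:

A1) $Q$ is symmetric, and $Q$ and $b$ have integer entries;

A2) $|b_i|+\sum_j|Q_{ij}|\le\Delta$ for every $i$.

Users $i$ and $j$ are neighbors if $Q_{ij}\neq0$. Problem (1) belongs to the class $\theta=\sum_i(f_i-g_i)$ of [1]. Indeed, take $g_i=\frac\Delta2\sum_jx_j^2$, summed over $i$ and its neighbors, and $f_i=g_i+b_ix_i+\frac12\sum_jQ_{ij}x_ix_j$. Both functions are convex.

For any smooth objective, we measure the violation of user $i$'s minimum principle by

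$$\operatorname{gap}_i(\theta;x)\triangleq\max_{\tau\in[0,1]}\ \partial_i\theta(x)\,(x_i-\tau).$$

A point is *$\varepsilon$-stationary* if $\operatorname{gap}_i\le\varepsilon$ for all $i$. The definition extends to other intervals in the obvious way.

NC is the class of problems solvable in polylogarithmic time with polynomially many processors. The basic P-complete problem is to evaluate a NAND circuit on a given input [21]. We call a search problem *P-complete* if it is solvable in polynomial time and there are two NC algorithms as follows: the first turns a circuit and its input into an instance, and the second recovers the value of the circuit from any solution. Such a problem has no NC algorithm unless P = NC.

## III. Hardness at Constant Accuracy

**Theorem 1.** *There are absolute constants $\Delta$ and $\varepsilon>0$ such that finding an $\varepsilon$-stationary point of a $\Delta$-sparse program is P-complete. For every fixed $\alpha\in(0,1)$, this remains true if $I^{1-\alpha}$ users are allowed to have gap larger than $\varepsilon$.*

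*Proof:* See Appendix D. ∎

**Remark 1** (On the scope of Theorem 1). No coupling constraints are used, so the bound also applies to classes that allow them. It covers any method whose iterations can be executed in NC, including the best-response method of [1] applied to (1). We have not computed the constants, and the proof makes $\varepsilon$ very small.

**Remark 2** (On the idea of the proof). The classical reductions [10], [11] give each gate a weight that dominates the weights of later gates. With bounded data, weight can be obtained only by replicating users. Its range is then polynomial, and only circuits of logarithmic depth can be simulated. To go further, a light signal must control a heavy group of users, although forces in a common objective are mutual.

We give the heavy group an objective that is almost flat except for one well. The well is centered at a probabilistically checkable proof (PCP) of the computation so far, and it can be written down without knowing its center. The light signal only has to guide the group across the flat region.

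The proof systems we use are adapted from [14]–[16]; proofs that are unique and testable in the sense needed here are studied in [17]. Replacing a variable by an expander comes from [19]. The new step is the control of all approximate stationary points.

Below, $n$ is the size of the simulated circuit and is assumed large. $L$ is an integer parameter, eventually $O(\log n)$. "Constant", "bounded", and $O(\cdot)$ mean independent of $n$ and $L$. All constructions are explicit and can be carried out in NC when $L=O(\log n)$.

### A. Weighted systems

A *formula* is a rooted tree whose leaves are labeled by variables in $[0,1]$. An internal node either applies a *gate*, which is a $C^\infty$ function of its children, or takes an *average* of any number of children, with positive rational coefficients of sum at most one. The weight of a leaf is the product of the averaging coefficients above it. We write $\mu_i(F)$ for the total weight of the leaves of $F$ labeled by variable $i$.

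A *system* is a sum $\Theta=\sum_e\omega_eF_e$ of formulas with weights $\omega_e>0$. The *mass* of variable $i$ is $\mu_i\triangleq\sum_e\omega_e\mu_i(F_e)$. For a set $V$ of variables, $\omega(V)$ is the total weight of the formulas that read some variable of $V$. A system is *admissible* if:

- its depth is bounded and its gates come from a fixed finite set;
- it has $(nL)^{O(1)}$ nodes, and all weights are rationals between $(n2^L)^{-O(1)}$ and $O(1)$;
- it is *balanced*: the variables read by $F_e$ have total mass $O(\omega_e)$.

**Definition 1** (Settled points). A point is *$\varepsilon$-settled on* a set $U$ of variables if

$$\sum_{i\in V}\operatorname{gap}_i(\Theta;x)\le\varepsilon\,\omega(V)\qquad\text{for all }V\subseteq U.$$

If $U$ is not mentioned, it is the set of all variables.

**Proposition 1.** *Let $\Theta$ be admissible with $L=O(\log n)$, and let $\varepsilon>0$ be constant. There are constants $\Delta$ and $\varepsilon'>0$ and a $\Delta$-sparse program with the following property: averaging prescribed groups of coordinates of any $\varepsilon'$-stationary point gives an $\varepsilon$-settled point of $\Theta$.*

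*Proof:* See Appendix A. ∎

### B. Gauges and amplification

A *code* is a nonempty set $S\subseteq\{0,1\}^A$ with rational coordinate weights $p_i\ge n^{-O(1)}$ of sum at most one. Distances are measured in the norm $\|x\|^2=\sum_ip_ix_i^2$, and restrictions to a subset of coordinates keep their weights. A gauge imitates the squared distance to a codeword, with the help of very light *advice* variables.

**Definition 2** (Gauge). An *$(r,\eta)$-gauge* for $S$ consists of a formula $G(x,u)$, a system $H(u,a)$, a binary advice string $a(c)$ for each $c\in S$, and a constant $\varepsilon>0$, satisfying the following conditions.

G1) Everywhere on the cube, $r\operatorname{dist}^2(x,S)\le G\le1/r$ and $|\partial G/\partial x_i|\le p_i/r$.

G2) Suppose that $c\in S$, $\lambda\in[\eta,1/\eta]$, $\|x-c\|\le r$, $\|a-a(c)\|_\infty\le\varepsilon$, and the point is $\varepsilon$-settled on $u$ for the system $\lambda G+H$. Then

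$$\big|G-\|x-c\|^2\big|+\sum_i\big|\partial G/\partial x_i-2p_i(x_i-c_i)\big|\le\eta.$$

G3) $G+H$ is admissible and has bounded total weight. The mass of $x_i$ is $O(p_i)$. Each advice variable is read by exactly one formula, which has the form $(a_j-u_k)^2$ and weight at most $2^{-L}$.

Decreasing $r$ preserves these conditions. The next result is the amplifier.

**Proposition 2.** *For all constants $r\le1/8$ and $\eta\in(0,1)$ there is $\eta'>0$, depending only on $r$ and $\eta$, with the following property. Let $T$ be a code on $A\sqcup B$ that has an $(r,\eta')$-gauge, and whose distinct words $c,\tilde c$ satisfy $\|c_A-\tilde c_A\|\ge1/4$. Then:*

*(a) The restricted code $T_A$ has an $(r^3/2,\eta)$-gauge. Its advice for $c_A$ consists of $c_B$ and copies of the advice for $c$.*

*(b) Its internal variables include a block $y\in[0,1]^B$, in which $y_j$ has mass of order $p_j$, such that $\|y-c_B\|\le\eta$ under the hypotheses of G2.*

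*The set $A$ may be empty if $T$ has only one word.*

*Proof:* See Appendix B. ∎

### C. Gauges for computations

A *description* of a code $S\subseteq\{0,1\}^A$ is a NAND circuit whose nodes include $A$, and in which some nodes are pinned to prescribed values. We require that restriction to $A$ be a bijection from the evaluations respecting all gates and pins onto $S$. The evaluation corresponding to $c$ is denoted by $w(c)$.

**Proposition 3.** *There is an absolute constant $r>0$ such that the following holds for every constant $\eta>0$. Let $S$ have weights $p$ of sum one and a description with at most $n$ nodes. Then there is an encoding $\operatorname{Enc}$ such that the code*

$$T=\{(c,\operatorname{Enc}(c)):c\in S\},$$

*with weights $p/2$ on the first block and uniform weights of sum $1/2$ on the second, has an $(r,\eta)$-gauge. Every bit of $\operatorname{Enc}(c)$ and of the advice is computed from $w(c)$ by a Boolean circuit of depth $O(\log n)$.*

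*Proof:* See Appendix C. ∎

## IV. Distributed Implementation

### A. Limits of signaling

Suppose that each user initially knows $I$, its own index, and its row of data, and that neighbors exchange messages in synchronous rounds. We allow shared randomness and *arbitrary* local computation.

**Corollary 1.** *Let $\Delta,\varepsilon$ be as in Theorem 1. Suppose that a protocol finds an $\varepsilon/2$-stationary point of every $\Delta$-sparse program with probability at least $1/2$, using $\operatorname{polylog}I$ rounds and messages of $\operatorname{polylog}I$ bits. Then every problem in P has nonuniform bounded-fan-in circuits of polylogarithmic depth.*

*Proof:* See Appendix E. ∎

After discretization, the algorithm of [12] solves this problem in $\operatorname{polylog}I$ rounds with unlimited messages. Its long messages are therefore unavoidable, unless P collapses as stated. P-completeness is used to obtain conditional distributed lower bounds for other problems in [13].

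### B. When decomposition does scale

**Proposition 4.** *Fix $\Delta$ and $\varepsilon\in(0,1)$. The following hold for $\Delta$-sparse programs.*

*(a) $O(I)$ sequential single-user updates give an $\varepsilon$-stationary point.*

*(b) Within $N$ parallel gradient steps, some iterate has gap at most $\varepsilon$ for all but $O(I/N)$ users.*

*(c) If $\theta$ is convex, $O(\log I)$ parallel steps give an $\varepsilon$-stationary point.*

*(d) Suppose that the users know their positions in $\mathbb R^d$, with $d$ fixed, that neighbors are within distance one, and that each unit cube contains boundedly many users. Then $O(1)$ rounds with messages of $O(\log I)$ bits give an $\varepsilon$-stationary point.*

*Proof:* See Appendix E. ∎

**Remark 3** (On the boundary of the hardness). By (b), one can leave out a fraction $1/\operatorname{polylog}I$ of the users in NC. By Theorem 1, leaving out only a fraction $I^{-\alpha}$ is P-complete. Parts (a)–(c) are standard and are included for comparison. Part (d) uses the increasing improvement thresholds of [12].

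## V. Applications

### A. Case Study #1: Sum-rate maximization

Consider $I$ single-antenna links with unit noise, powers $x_i\in[0,1]$, and gains $g_{ij}\ge0$. The design problem is to minimize

$$-\sum_{i=1}^I\log\Big(1+\frac{g_{ii}x_i}{1+\sum_{j\ne i}g_{ij}x_j}\Big). \tag{2}$$

**Theorem 2.** *There are a finite set of rational gains and constants $\Delta,\varepsilon>0$ such that finding an $\varepsilon$-stationary point of (2) is P-complete, even when all gains lie in that set and each link interferes with, and is interfered with by, at most $\Delta$ others.*

*Proof:* See Appendix F. ∎

The hard networks are built from expanders and have no low-dimensional geometry, in agreement with Proposition 4(d).

### B. Case Study #2: Locally maximum cuts

A cut of a graph is *locally maximum* if every vertex has at least half of its neighbors on the other side.

**Theorem 3.** *There is a constant $\Delta$ such that finding a locally maximum cut in a simple unweighted graph of maximum degree $\Delta$ is P-complete.*

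*Proof:* See Appendix F. ∎

The proof of Corollary 1 applies to this problem as well. Hence it has no polylogarithmic-round algorithm in the CONGEST model unless P has circuits of polylogarithmic depth.

## VI. Conclusions

Unless P = NC, no decomposition method can bring all users of a sparse DC program to constant accuracy in polylogarithmic parallel time. A guarantee of this kind needs further structure, such as convexity or geometry, or must give up on some users. Two questions remain open: the true size of the constants, and the best exponent $c$ for which parallel time $I^{c}$ is attainable.

## Appendix A: Proof of Proposition 1

Here $C$ denotes constants that may change from line to line, and that do not depend on the parameters $K,\varepsilon_2$ below.

*Step 1: Monomials.* All node values lie in a bounded interval. Replace each gate by a rational polynomial that is close to it in $C^1$ on a slightly larger box. By induction on the depth, this changes $\partial_iF_e$ by an arbitrarily small constant multiple of $\mu_i(F_e)$.

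Expand each formula without collecting terms. The same induction gives polynomially many monomials of bounded degree, with coefficients of magnitude at least $n^{-O(1)}$. Their absolute coefficients sum to at most $C$, and those of the monomials containing $x_i$ sum to at most $C\mu_i(F_e)$.

Multiply $\Theta$ by a large enough $Z=n^{O(1)}$ and round the coefficients to integers. For any prescribed constant $\delta>0$, we obtain a sum $\theta_1$ of monomials with coefficients $\pm1$, repetitions allowed, such that

$$|\partial_i\theta_1/Z-\partial_i\Theta|\le\delta\mu_i.$$

Variable $i$ occurs $n_i\le CZ\mu_i$ times in $\theta_1$. Since $\sum_{i\in V}\mu_i=O(\omega(V))$, we may fix $\delta$ so that these errors sum to at most $\varepsilon\omega(V)/2$ over any set $V$.

*Step 2: Bounded degree.* Replace the occurrences of variable $i$ by $n_i$ distinct copies, with mean $\bar x_i$ (put $\bar x_i=0$ if $n_i=0$). Join the copies by a bounded-degree graph satisfying

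$$E_i\triangleq\sum_{\text{edges }uv}(x_u-x_v)^2\ge C^{-1}\sum_u(x_u-\bar x_i)^2.$$

The explicit expanders of [20] satisfy this inequality when the number of vertices is a square. Merging groups of at most four vertices gives every size. Add $\frac K2\sum_iE_i$ to the objective and call the result $\theta_2$.

Let $x$ be $\varepsilon_2$-stationary for $\theta_2$, with $\varepsilon_2\le1$. Let $b_u\in[-1,1]$ be the derivative, with respect to copy $u$, of the monomial containing it. Summing over the copies of $i$ gives

$$\sum_ub_u(x_u-\tau)+KE_i\le\varepsilon_2n_i\qquad\text{for all }\tau\in[0,1]. \tag{3}$$

Thus $E_i\le2n_i/K$, and $\sum_u|x_u-\bar x_i|\le Cn_i/\sqrt K$.

Now replace all copies by their means in the term $b_u(x_u-\tau)$. The change is at most the total deviation of the copies in $u$'s monomial. For $i\in V$, all such monomials come from formulas that read $V$. By (3) and balance,

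$$\sum_{i\in V}\operatorname{gap}_i(\theta_1;\bar x)\le\varepsilon_2\sum_{i\in V}n_i+\frac C{\sqrt K}\sum_{e\text{ reads }V}\ \sum_{j\text{ read by }e}n_j\le C\big(\varepsilon_2+K^{-1/2}\big)Z\,\omega(V).$$

For suitable constants $K$ and $\varepsilon_2$, the point $\bar x$ is therefore $\varepsilon$-settled for $\Theta$.

*Step 3: Quadratic terms.* By polarization, each monomial is a sum of boundedly many terms $\psi(t)$, where $\psi$ is a rational univariate polynomial and $t$ is a rational linear form. Write $\psi(t)=Mt^2-\phi(t)$, with $\phi$ convex on the range of $t$.

Let $[\cdot]$ denote projection onto $[0,1]$. The nondecreasing function $\phi'$ can be approximated uniformly by a finite sum $a_0+\sum_{l\ge1}a_l[\alpha t+\beta_l]$ with rational data, where $\alpha>0$ and $a_l>0$ for $l\ge1$. Introduce new variables $u_l\in[0,1]$ and replace $\psi(t)$ by

$$Mt^2-a_0t+\sum_l\frac{a_l}\alpha\Big(\tfrac12u_l^2-u_l(\alpha t+\beta_l)\Big).$$

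The gap of $u_l$ is at least $(a_l/\alpha)(u_l-[\alpha t+\beta_l])^2$. So at an $\varepsilon'$-stationary point, the derivative in $t$ differs from $\psi'(t)$ by the approximation error plus $O(\sqrt{\varepsilon'})$. A fine enough approximation and a small enough $\varepsilon'$ give $\varepsilon_2$-stationarity for $\theta_2$.

Every variable now occurs in boundedly many terms, drawn from a finite list. Clearing denominators gives a $\Delta$-sparse program. ∎

## Appendix B: Proof of Proposition 2

Let $(G',H')$ be the given gauge, and put $\delta=r^3$ and $r'=\delta/2$. Choose positive rational constants $\sigma,\rho,\zeta,\eta',\varepsilon$ in this order, each sufficiently small in terms of $r$, $\eta$, and its predecessors. The last one may also depend on the constants of $(G',H')$.

Fix a smooth nonincreasing function $g$ equal to $1$ on $(-\infty,\delta/2]$ and to $0$ on $[\delta,\infty)$. Define

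$$\Psi(D,E)\triangleq\int_0^Dg+\frac\rho2\big(1-g(D)(1-E)\big)+\zeta D,\qquad\chi(s,t)\triangleq s(1-t)+t(1-s).$$

For $D\ge0$ and $E\in[0,1]$,

$$\Psi\ge\min(D,\delta/2),\qquad g(D)+\zeta\le\partial_D\Psi\le3,\qquad\partial_E\Psi=\rho g(D)/2. \tag{4}$$

Moreover, $\partial_D\Psi=\zeta$ when $D\ge\delta$.

*Construction.* There are stages $s=0,\dots,L$, with weights $m_0=1$ and $m_s=\sigma^{s+2}$ for $s\ge1$. Stage $s$ has a block $y^s\in[0,1]^B$ and its own copies $u^s,a^s$ of the internal and advice variables of $(G',H')$. For $s\ge1$ it also has blocks $v^s,x^s\in[0,1]^A$. A further block $y^{L+1}$ is advice, with intended value $c_B$. Put $x^0=x$ and $D_s=G'((x^s,y^s),u^s)$, and set

$$G\triangleq\Psi(D_0,0)+\sigma\sum_{i\in A}p_i\,\chi(x_i,v_i^1),$$

$$\begin{aligned}H\triangleq{}&\sum_{s=0}^Lm_sH'(u^s,a^s)+\sum_{s=1}^Lm_s\Psi\big(D_s,\|y^s-y^{s-1}\|^2\big)+\sum_{j\in B}\frac\rho2m_{L+1}p_j\,(y_j^{L+1}-y_j^L)^2\\&+\sum_{i\in A}\sum_{s=2}^L\sigma^sp_i\,\chi(v_i^{s-1},v_i^s)+\sum_{i\in A}\sum_{s=1}^L\sigma^{s+1}p_i\,\chi(v_i^s,x_i^s).\end{aligned}$$

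Each formula of each copy of $H'$, and each other summand, is a separate formula of $H$. The $\chi$ terms carry $x$ down to the light stages. The $\Psi$ terms carry $c_B$ up to the heavy ones.

*Conditions G1 and G3.* Since $D_0\ge r\operatorname{dist}^2(x,T_A)$, (4) gives $G\ge r'\operatorname{dist}^2(x,T_A)$. Also $G\le\delta+\rho+\zeta/r+\sigma$ and $|\partial G/\partial x_i|\le(3/r+\sigma)p_i$. This proves G1.

The variables $v_i^s$, $x_i^s$, and $y_i^s$ have mass of order $\sigma^sp_i$. The variables $u^s,a^s$ have $m_s$ times their masses in $G'+H'$. Balance and the rest of G3 follow.

For the remainder, assume the hypotheses of G2 for the word $c_A$, where $c\in T$.

*Step 1: Every $x^s$ is close to $c_A$.* Let $A_0=\{i:|x_i-c_i|\le1/4\}$. Its complement in $A$ has weight at most $16r'^2$. For $i\in A_0$, the derivative of $\lambda G+H$ in $v_i^1$ is $\lambda\sigma p_i(1-2x_i)$, up to an error of $2\sigma^2p_i$. So the gap of $v_i^1$ is at least $\frac14\eta\sigma p_i|v_i^1-c_i|$. Applying Definition 1 to these variables together gives $|v_i^1-c_i|\le1/4$ on a set $A_1\subseteq A_0$ that omits only weight $O(\varepsilon)$.

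Let $i\in A_1$ and $s\ge2$. If $|v_i^{s-1}-c_i|\le1/4$, then Definition 1 for the single variable $v_i^s$ gives

$$(\tfrac12-2\sigma)\,|v_i^s-c_i|\le\varepsilon(1+2\sigma).$$

By induction, $|v_i^s-c_i|\le1/4$ for all $s$. The gap of $x_i^s$ is then at least $\sigma^{s+1}p_i(\frac12-3\sigma/r)|x_i^s-c_i|$. The formulas reading $x^s$ have total weight at most $2\sigma^{s+1}$, so $\sum_{i\in A_1}p_i|x_i^s-c_i|\le8\varepsilon$. Therefore

$$\|x^s-c_A\|^2\le16r'^2+O(\varepsilon)\le\delta/8\qquad(0\le s\le L). \tag{5}$$

In particular, $(x^s,y^s)$ is at distance at least $1/8\ge r$ from every word of $T$ other than $c$.

*Step 2: The force exerted by each well.* Put $e^s=y^s-c_B$ and $g_s=g(D_s)$. Let $\kappa_s$ be the value of $\partial_D\Psi$ at stage $s$, and let $\dot D_s$ be the derivative of $D_s$ with respect to $y^s$ in the direction $e^s$. Put $\tilde m_0=\lambda$ and $\tilde m_s=m_s$ for $s\ge1$.

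The gradient in $u^s$ equals $m_s$ times that of $\lambda'G'+H'$, where $\lambda'=\kappa_s\tilde m_s/m_s\in[\zeta\eta,3/\eta]$. Hence the point is $(\varepsilon/\zeta)$-settled on $u^s$ for $\lambda'G'+H'$.

*Case I:* $\|(x^s,y^s)-c\|\le r$. Condition G2 for $G'$ applies and gives

$$\big|D_s-\|x^s-c_A\|^2-\|e^s\|^2\big|\le\eta',\qquad\dot D_s\ge2\|e^s\|^2-\eta'.$$

*Case II:* $\|(x^s,y^s)-c\|>r$. The point is then at distance at least $r$ from all of $T$, so G1 gives $D_s\ge\delta$. Hence $g_s=0$, $\kappa_s=\zeta$, and $|\dot D_s|\le1/r$.

In both cases, with $\xi=3\eta'+\zeta/r$,

$$\kappa_s\dot D_s\ge2g_s\|e^s\|^2-\xi. \tag{6}$$

By (5), if $\|e^s\|\le2\rho$ then Case I holds, $D_s<\delta/2$, and $g_s=1$.

*Step 3: Amplification.* We prove $\|e^s\|\le\rho$ by downward induction on $s$. It holds for $s=L+1$ by the hypothesis on the advice. Suppose that $\|e^{s+1}\|\le\rho<\|e^s\|$. Then $g_{s+1}=1$ if $s<L$. By (4) and (6), the derivative of $\lambda G+H$ with respect to $y^s$ in the direction $e^s$ is at least

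$$\tilde m_s\big(2g_s\|e^s\|^2-\rho g_s\|e^s\|-\xi\big)+m_{s+1}\,\rho\,\|e^s\|\big(\|e^s\|-\rho\big).$$

If $\|e^s\|\le2\rho$, this is at least $\tilde m_s(\rho^2-\xi)$. Otherwise it is at least $2\rho^3m_{s+1}-\tilde m_s\xi$. Since $m_{s+1}\ge\eta\sigma^3\tilde m_s$, in both cases it is at least

$$\tilde m_s(\eta\sigma^3\rho^3-\xi)>2\varepsilon\tilde m_s.$$

But this derivative is at most the total gap of $y^s$, which is at most $\varepsilon(\tilde m_s+m_{s+1})\le2\varepsilon\tilde m_s$. The contradiction completes the induction and proves (b), with $y=y^0$.

Finally, stage $0$ is in Case I with $D_0<\delta/2$, and in this range $\Psi(D,0)=(1+\zeta)D$. The error in G2 is thus at most $2\eta'+3\zeta+2\sigma\le\eta$. ∎

## Appendix C: Proof of Proposition 3

We use the Schwartz–Zippel lemma and the following low-degree test.

**Lemma 1** (Friedl and Sudan [18]). *There is an absolute constant $C_0$ such that the following holds for every finite field with $|\mathbb F|\ge C_0d$. Let $\varphi:\mathbb F^M\to\mathbb F$, and let $P_{z,z'}$ be univariate polynomials of degree at most $d$ with*

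$$\Pr_{z,z',t}\big[P_{z,z'}(t)\ne\varphi(z+tz')\big]=\gamma\le1/9,$$

*where $z,z'\in\mathbb F^M$ and $t\in\mathbb F$ are uniform. Then $\varphi$ differs from some polynomial of total degree at most $d$ on at most a fraction $2\gamma$ of $\mathbb F^M$.*

*Step 1: Two algebraic tests.* Consider a description with at most $k$ nodes, and a field $\mathbb F$ of characteristic two and size $q$. Write the equation $w_{a''}=1-w_aw_{a'}$ for each gate, $w_a=\text{const}$ for each pin, and $w_a^2=w_a$ for each unpinned input. The solutions over $\mathbb F$ are exactly the evaluations $w(c)$.

We construct polynomials $f_c:\mathbb F^M\to\mathbb F$ of degree at most $d$, and a random test that checks quadratic equations among $K$ nonadaptively chosen values of a polynomial. For $q\ge6d$ they have three properties:

- Each $f_c$ always passes, and any other polynomial of degree at most $d$ passes with probability at most $1/2$.
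- There are points $z_i$, $i\in A$, with $f_c(z_i)=c_i$ for all $c$.
- Each value $f_c(z)$ is a polynomial of degree at most two in $w(c)$.

*First test.* Adjoin a coordinate $w_0=1$, and write the equations as $w^TZ_jw=0$. Let $f_c(Z)=w^TZw$ on matrices $Z$ of order $k+1$, so that $M=(k+1)^2$ and $d=1$. With $e_0$ the unit vector of the new coordinate and $\alpha,\beta,\gamma$ uniform vectors, check

$$f(0)=0,\quad f(e_0e_0^T)=1,\quad f(\alpha\beta^T)=f(\alpha e_0^T)f(\beta e_0^T),\quad f\Big(\sum_j\gamma_jZ_j\Big)=0.$$

Here $K=6$. Suppose that an affine $f$ passes with probability greater than $2/q$. Then all four identities hold identically. The first three force $f(Z)=w^TZw$ with $w_0=1$, and the last shows that $w$ is a solution.

*Second test.* Let $\nu=\lceil\log_2k\rceil$ and $m=\lceil\log k/\log\nu\rceil$, and fix $\Lambda\subseteq\mathbb F$ of size $\nu$. Index the nodes by $\Lambda^m$, pinning unused indices to zero. Assign each gate equation to the triple $(a,a',a'')$, and each other equation to $(a,a,a)$. Every triple then carries one equation $\alpha w_aw_{a'}+\beta w_{a''}+\gamma=0$, possibly with zero coefficients. Extend $w,\alpha,\beta,\gamma$ to polynomials $W,\alpha,\beta,\gamma$ of degree less than $\nu$ in each variable.

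Let $\mathcal I_j$ denote Lagrange interpolation on $\Lambda$ in the $j$th variable. For $z=(z',z'',z''')\in\mathbb F^{3m}$, we have

$$\begin{gathered}W=\mathcal I_jW\ \ (j\le m),\qquad P_0(z)=\alpha(z)W(z')W(z'')+\beta(z)W(z''')+\gamma(z),\\P_j=\mathcal I_jP_{j-1}\ \ (1\le j\le3m),\qquad P_{3m}=0,\\f(z,t)=l_{-1}(t)W(z')+\sum_{j=0}^{3m}l_j(t)P_j(z).\end{gathered} \tag{7}$$

These relations define the $P_j$ and $f=f_c$. The $l_j$ are the Lagrange polynomials of distinct points $t_{-1},\dots,t_{3m}$. The relation $P_{3m}=0$ says exactly that $P_0$ vanishes on $\Lambda^{3m}$.

Given an arbitrary $f$, the test sets $W(z')=f((z',0,0),t_{-1})$ and $P_j=f(\cdot,t_j)$, and checks all of (7) at one random point. Here $M=3m+1$, and $d,K=O(m\nu)$, with $d$ chosen to bound the degrees of $\alpha,\beta,\gamma$ as well. Each identity has degree at most $3d$. Passing with probability above $1/2$ therefore forces all identities to hold, and then $f=f_c$ for some $c$.

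*Step 2: Local views.* Fix a constant $\ell$. Let $q$ be the least power of two exceeding $\max(C_0,6)\,d(K+\ell)$. Let $\operatorname{Had}:\mathbb F\to\{0,1\}^q$ list all binary linear functionals of a field element, so that distinct elements differ in half of the positions. Put

$$\operatorname{Enc}(c)\triangleq\big(\operatorname{Had}(f_c(z))\big)_{z\in\mathbb F^M}.$$

Each bit is a binary quadratic polynomial in $w(c)$, and so has a circuit of depth $O(\log k)$.

A *view* $R$ is determined by the coins of the test, by indices $i_1,\dots,i_\ell$ drawn from $p$, and by uniform vectors $\xi,\xi'\in\mathbb F^M$, all independent. Let $\Gamma_0$ be the curve of degree less than $K+\ell$ that passes, at fixed distinct parameters $s_1,\dots,s_{K+\ell}$, through the $K$ query points and then through $z_{i_1},\dots,z_{i_\ell}$. Put

$$\Gamma(s,t,t')=\Gamma_0(s)+t\xi+t'\xi',\qquad\Omega=\mathbb F\times(\mathbb F\setminus\{0\})\times\mathbb F.$$

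For a vector $X=(x,y)$ indexed like $T$, the restriction $X|_R$ consists of $x_{i_1},\dots,x_{i_\ell}$ and the blocks $y_{\Gamma(o)}$, $o\in\Omega$. Each of these two parts has uniform weights of sum $1/2$.

The *local code* $S_R$ has one word for each polynomial $\Pi(s,t,t')$ satisfying the following conditions:

- its degree is at most $d(K+\ell)$ in $s$, and at most $d$ in each of $t,t'$;
- the first $K$ values $\Pi(s_j,0,0)$ pass the test, and the last $\ell$ are bits.

The word consists of these $\ell$ bits and the blocks $\operatorname{Had}(\Pi(o))$, $o\in\Omega$.

Distinct polynomials with these degrees differ on at least half of $\Omega$. So distinct words of $S_R$ have squared distance at least $1/8$. The restriction of $(c,\operatorname{Enc}(c))$ is the word of $f_c\circ\Gamma$. Membership in $S_R$ is checked by decoding the blocks, interpolating, and evaluating the conditions. Thus $S_R$ has a description of size $q^{O(1)}$ and depth $O(\log^2q)$ whose inputs are its coordinates.

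Each point $\Gamma(o)$ is uniform. Two such points are independent unless their pairs $(t,t')$ are proportional, which happens for a fraction $1/q\le1/\ell$ of the pairs. Hence, for $X$ with entries in $[-1,1]$,

$$\mathbb E\|X|_R\|^2=\|X\|^2,\qquad\operatorname{Var}\|X|_R\|^2\le1/\ell. \tag{8}$$

*Step 3: Local distances control the global distance.* We claim that for $X$ with entries in $[0,1]$,

$$\operatorname{dist}^2(X,T)\le441\,\beta,\qquad\text{where }\beta\triangleq\mathbb E\operatorname{dist}^2(X|_R,S_R). \tag{9}$$

First let $X=(x,y)$ be binary. We prove the bound $100\beta$, so we may assume $\beta<1/100$. Let $\Pi_R$ be the polynomial of a nearest local word. Let $\varphi(z)$ be a field element whose Hadamard word is nearest to $y_z$.

On average, $y_z$ differs from $\operatorname{Had}(\varphi(z))$ in a fraction at most $2\beta$ of its bits. Any other Hadamard word differs from $y_z$ in at least a quarter of the bits. So $\Pr_{R,o}[\varphi(\Gamma(o))\ne\Pi_R(o)]\le8\beta$.

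For fixed $s$ and $t\ne0$, the map $t'\mapsto\Gamma(s,t,t')$ is a uniformly random line, and $\Pi_R$ has degree at most $d$ in $t'$. Lemma 1 gives a polynomial $f$ of degree at most $d$ that differs from $\varphi$ on a fraction at most $16\beta$ of the points. Thus $f\circ\Gamma$ and $\Pi_R$ differ at a random point of $\Omega$ with probability at most $24\beta$, and

$$\Pr_R[f\circ\Gamma\ne\Pi_R]\le48\beta<1/2.$$

So $f$ passes the test with probability above $1/2$, and $f=f_c$ for some $c$. Then $y$ differs from $\operatorname{Enc}(c)$ in a fraction at most $18\beta$ of its bits, and $x$ differs from $c$ on a set of $p$-weight at most $2\beta+48\beta$. This proves the binary case.

For general $X$, let $\hat X$ be its coordinatewise rounding. In every view, $\|(X-\hat X)|_R\|\le\operatorname{dist}(X|_R,S_R)$. Hence $\|X-\hat X\|\le\sqrt\beta$ and $\operatorname{dist}(\hat X,T)\le20\sqrt\beta$, which proves (9).

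*Step 4: Averaging local gauges.* Suppose that all the codes $S_R$ have $(r,\eta/2)$-gauges $(G_R,H_R)$ with common constants. Give them disjoint internal and advice variables, and put

$$G=\sum_R\Pr[R]\,G_R(X|_R,u_R),\qquad H=\sum_R\Pr[R]\,H_R(u_R,a_R).$$

The advice for a word $c\in T$ is the local advice for all its restrictions. We show that this is an $(r/441,\eta)$-gauge for $T$ if $\ell\ge40/(\eta r^5)$. Conditions G1 and G3 follow from (8) and (9), provided there are polynomially many views. Here we use that, by (8), the expected local weight placed on a coordinate equals its weight in $T$.

Assume the hypotheses of G2. By (8) and Chebyshev's inequality, $\|(X-c)|_R\|\le r$ outside an event of probability $2/(\ell r^4)$.

Let $U_R$ be the set of internal variables read by $G_R$. The union of the $U_R$ has total gap $O(\varepsilon)$. By Markov's inequality, outside an event of probability $O(\sqrt\varepsilon)$, the total gap of $U_R$ in the local system $\lambda G_R+H_R$ is at most $\sqrt\varepsilon$. Subsets of $u_R\setminus U_R$ inherit the inequality of Definition 1 directly, since both sides scale by $\Pr[R]$. So outside this event, the local system is $(\varepsilon+\sqrt\varepsilon/\eta)$-settled on $u_R$.

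Outside both events, the local error in G2 is at most $\eta/2$. It is always at most $5/r$, by G1. The functions $\|(X-c)|_R\|^2$ average to $\|X-c\|^2$, and so do their gradients. The total error is thus at most

$$\frac\eta2+\frac5r\Big(\frac2{\ell r^4}+O(\sqrt\varepsilon)\Big)\le\eta$$

for small $\varepsilon$.

*Step 5: Three levels.* We prove the proposition successively for descriptions with at most $k_1=\lceil\sqrt{\log n}\rceil$, $k_2=\lceil(\log n)^b\rceil$, and $k_3=n$ nodes, where $b$ is a large absolute constant.

For $k_1$, use the first test. Then $q$ is constant and there are $q^{O(k_1^2)}k_1^\ell=n^{O(1)}$ views. The local codes have bounded length, so only finitely many occur. Let $h$ be smooth, with $0\le h'\le1$, equal to the identity on $[0,1/100]$ and constant on $[1/50,\infty)$. Distinct local words have squared distance at least $1/8$, so $h(\operatorname{dist}^2(\cdot,S_R))$ is smooth. As a single gate, with $H=0$, it is a $(1/100,\eta)$-gauge for every $\eta$. Step 4 applies.

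For $k_j$ with $j=2,3$, use the second test. Then $q=(\log k_j)^{O(1)}$ and $q^M=k_j^{O(1)}$, so again there are polynomially many views. For large $n$, the local descriptions have at most $k_{j-1}$ nodes.

The previous level provides gauges, of any prescribed constant accuracy, for the encoded local codes $\{(c,\operatorname{Enc}(c)):c\in S_R\}$. Distinct words of these codes have first blocks at distance at least $1/4$. Proposition 2(a) therefore gives gauges for $S_R$ with halved weights. Doubling $G$ restores the weights, and turns an $(r,\eta)$-gauge into an $(r/2,2\eta)$-gauge. Step 4 applies again.

At each level, $r$ is an absolute constant, independent of $\eta$ and $\ell$. So $\ell$ can be chosen as Step 4 requires. Finally, each advice bit is obtained from $w(c)$ by composing boundedly many encodings and local descriptions, each of depth $O(\log n)$. ∎

## Appendix D: Proof of Theorem 1

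Solvability in polynomial time is Proposition 4(a). For hardness, take a NAND circuit with pinned inputs, and let $w_1,\dots,w_n$ be its node values in topological order.

*One amplifier per node.* The first $t$ nodes describe the one-word code $\{w_t\}$ of length one. Apply Proposition 3 to it, and then Proposition 2 with $A=\emptyset$ and $\eta=1/20$. These constructions use only the circuit, not the values $w_t$.

We obtain a system $\Theta_t=G_t+H_t$ and a constant $\varepsilon_0\in(0,1/10]$. Let $o_t$ be the coordinate of the block $y$ that corresponds to $w_t$; its weight is $1/2$. By Proposition 2(b):

(∗) If the advice of $\Theta_t$ is correct to within $\varepsilon_0$, and the point is $\varepsilon_0$-settled for $\Theta_t$ on its other variables, then $|o_t-w_t|\le1/10$.

*Wiring.* The bit $w_t$ is a constant or the NAND of two earlier bits. So each advice bit of $\Theta_t$ is computed in depth $O(\log n)$ from $w_1,\dots,w_{t-1}$. Unfold these circuits into trees, and feed them from the variables $o_1,\dots,o_{t-1}$ through binary trees of copy gates. After padding with copy gates, this gives one layered circuit of fan-out at most two and depth $D=O(\log(nL))$.

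Give each gate a variable $z$. For a gate in layer $j$, add one of the following formulas with weight $\vartheta20^{-j}$, where $\vartheta$ is a small constant:

- $z(z_1+z_2-\frac32)$ for a NAND gate with inputs $z_1,z_2$;
- $z(\frac12-z_1)$ for a gate that copies a variable or a constant $z_1$.

Choose $L=O(\log n)$ so that $\vartheta20^{-D}\ge20\cdot2^{-L}$. By G3, an advice variable $a$ is read by one formula, of weight $\omega_a\le2^{-L}$. Extend the output that computes $a$ by copy gates until the last weight lies in $[20\omega_a,400\omega_a)$, and identify the last variable with $a$.

Let $\Theta$ be the sum of the $\Theta_t$ and the gate formulas. The existing masses grow by at most a constant factor. Each gate formula reads variables whose total mass is at most a constant times its weight. So $\Theta$ is admissible.

*Correctness.* Put $\varepsilon_1=\varepsilon_0/6$ and consider an $\varepsilon_1$-settled point of $\Theta$. Suppose that the inputs of a gate of weight $\omega$ are within $1/10$ of their true values. The derivative of its own term in $z$ then has magnitude at least $0.3\omega$, and pushes $z$ toward its true value $z^*$. All other terms contribute at most $0.1\omega$. So

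$$0.2\,\omega\,|z-z^*|\le\operatorname{gap}_z\le1.1\,\omega\,\varepsilon_1,$$

and $|z-z^*|\le\varepsilon_0$. Consequently, if $o_1,\dots,o_{t-1}$ are within $1/10$ of their true values, the advice of $\Theta_t$ is correct to within $\varepsilon_0$.

Among the other variables of $\Theta_t$, the wiring reads only $o_t$. It changes the derivative in $o_t$, and the weight of the formulas reading $o_t$, by at most $\vartheta$. Within $\Theta_t$ that weight is bounded below by a constant, because $o_t$ has mass of order one. For small enough $\vartheta$, the point is therefore $3\varepsilon_1$-settled for $\Theta_t$ on these variables.

By (∗) and induction, $|o_t-w_t|\le1/10$ for all $t$. Proposition 1 now gives a $\Delta$-sparse program from whose $\varepsilon$-stationary points every $w_t$ is recovered by averaging and rounding.

For the last assertion, take $k>I_0^{1/\alpha}$ disjoint copies of an instance with $I_0$ users, with $k$ polynomial in $I_0$. Then $(kI_0)^{1-\alpha}<k$. So some copy contains no violating user, and it can be identified in NC. ∎

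## Appendix E: Proofs of Corollary 1 and Proposition 4

Under A2, each gap is $2\Delta$-Lipschitz in the maximum norm.

*Corollary 1.* Round the outputs to boundedly many bits, so that a successful output remains $\varepsilon$-stationary. There are $2^{O(I\log I)}$ instances. Hence some fixed list of polynomially many random seeds contains a successful seed for every instance.

Fix a seed. Each message and each output of a user is a function of its $O(\log I)$ input bits and of the polylogarithmically many bits it has received. Any such function has a circuit of polylogarithmic depth. Delivering the messages of one round takes depth $O(\log I)$. Simulate all seeds in parallel, select an $\varepsilon$-stationary output, and compose with the reduction of Theorem 1. ∎

*Proposition 4.* (a) Work on the grid of step $1/m$, where $m=\lceil\Delta/\varepsilon\rceil$. If $\operatorname{gap}_i>\varepsilon$, one grid step of user $i$ lowers $\theta$ by more than $\varepsilon/m-\Delta/(2m^2)\ge\varepsilon/(2m)$. Since $|\theta|\le\Delta I$, there are $O(I)$ such steps.

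(b) Let $x^+$ be the projected gradient step with step size $1/\Delta$. Then $\operatorname{gap}_i\le\Delta|x_i^+-x_i|$, and $\theta$ decreases by at least $\frac\Delta2\|x^+-x\|_2^2$. So one of the first $N$ iterates satisfies $\sum_i\operatorname{gap}_i^2\le4\Delta^2I/N$.

(c) The minimizer of $\theta+\frac\varepsilon4\|x\|_2^2$ is $\varepsilon/2$-stationary for $\theta$. Projected gradient steps on this strongly convex function contract the distance to it by a constant factor, and the initial distance is at most $\sqrt I$.

(d) Use the grid of (a), and the maximum norm on $\mathbb R^d$. Call $x$ *$\lambda$-stable* on a set of users if no change of $k$ of them lowers $\theta$ by more than $\lambda k$, for any $k$. Put $\lambda_j=j\varepsilon/(2m(d+1))$. By (a), it suffices to reach $\lambda_{d+1}$-stability on all users.

For constants $R\ll M$, let $Z_j$ be the set of users with at least $j$ coordinates within $j(R+2)$ of $M\mathbb Z$. Then $Z_0$ contains everyone and $Z_{d+1}$ is empty. In phase $j=0,\dots,d$, start from a point $x$ that is $\lambda_j$-stable outside $Z_j$. Minimize

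$$\theta(x')+\lambda_{j+1}\,\#\{i:x_i'\ne x_i\}$$

over changes outside $Z_{j+1}$. By the triangle inequality, any minimizer is $\lambda_{j+1}$-stable outside $Z_{j+1}$.

It remains to show that this minimization is local. Let $T_k$ be the set of changed users within distance $k$ of a given changed user. If $T_k$ misses $Z_j$, compare the minimizer with the point obtained by undoing the changes on $T_k$. Minimality and the stability of $x$ give

$$(\lambda_{j+1}-\lambda_j)\,|T_k|\le\Delta\,|T_{k+1}\setminus T_k|.$$

So $|T_k|$ grows exponentially until $T_k$ meets $Z_j$. Since $|T_k|=O(k^d)$, every change lies within a constant distance $R$ of $Z_j$, and we may restrict the minimization to such users.

A user within $R$ of $Z_j$ and outside $Z_{j+1}$ has exactly $j$ coordinates within $j(R+2)+R$ of $M\mathbb Z$. Its other coordinates are farther than $j(R+2)+R+2$ from $M\mathbb Z$. These users therefore form connected components of diameter at most $M$, hence of bounded size. Each component solves its part by enumeration in $O(1)$ rounds. ∎

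## Appendix F: Proofs of Theorems 2 and 3

Both problems are solvable in polynomial time by local improvement, as in Proposition 4(a). We reduce from Theorem 1. Every step below preserves bounded degree, a finite set of coefficients, and constant accuracy.

*Removing negative quadratic coefficients.* Consider a quadratic objective whose variables range in an interval with endpoints summing to $c$. Some variables may be *frozen*, meaning that no stationarity is required of them.

For every variable $y$, add a new variable $\hat y$ and the term $\frac K2(y+\hat y-c)^2$. In each quadratic monomial with a negative coefficient, replace one factor $y$ by $c-\hat y$. All quadratic coefficients are now nonnegative, and the diagonal ones are positive.

At an $\varepsilon'$-stationary point, testing $\hat y$ against $\tau=c-y$ gives $|y+\hat y-c|=O(K^{-1/2})$. For an unfrozen $y$, add the inequality for $y$ at $\tau$ to the inequality for $\hat y$ at $c-\tau$. The penalty contributes $K(y+\hat y-c)^2\ge0$, as in (3). So the original gap of $y$ is at most $2\varepsilon'+O(K^{-1/2})$.

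*Theorem 2.* By the preceding step, assume that $Q$ in (1) is nonnegative with positive diagonal. Put $a_i=1+Q_{ii}/2$. For a small rational constant $t>0$, set

$$g_{ii}=ta_i-t^2b_i,\qquad g_{ij}=\frac{tQ_{ij}}{2a_i}\quad(j\ne i).$$

For each $i$, add two auxiliary links with direct gain $t^{-2}$. They cause no interference, and they hear only link $i$, with gains $t$ and $tQ_{ii}/2$ respectively. The derivative of the sum rate in an auxiliary power is at least $1/2$. So these powers are at least $1/2$ at any $t^3$-stationary point.

In the following expansions we omit terms that do not depend on the original powers $x$. The errors are $O(t^3)$, also in the derivatives with respect to $x$. The rate of link $i$ is

$$ta_ix_i-t^2\Big(b_ix_i+\tfrac12a_i^2x_i^2+\tfrac12\sum_{j\ne i}Q_{ij}x_ix_j\Big),$$

and its two auxiliary rates sum to

$$-ta_ix_i+\tfrac12t^2\big(1+Q_{ii}^2/4\big)x_i^2.$$

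Since $a_i^2-1-Q_{ii}^2/4=Q_{ii}$, the derivative of (2) in $x_i$ is $t^2\partial_i\theta+O(t^3)$. So a $t^3$-stationary point of (2) is $O(t)$-stationary for $\theta$. Choosing $t$ small proves the theorem. ∎

*Theorem 3.* Rescale the variables of (1) to $\xi_i\in[-1,1]$. Up to a constant, $\theta$ is then a sum of multiples of $\xi_i$ and $\xi_i^2$, and of positive multiples of $(\xi_i\pm\xi_j)^2$.

*Step 1: A homogeneous objective.* A cut has no preferred sign, so we give each variable its own reference sign. Introduce frozen variables $\sigma_i$, which will take arbitrary values in $\{\pm1\}$, and represent $\xi_i$ as $\sigma_iy_i$. Then $\xi_i^2=y_i^2$. With $y'=\pm y_j$, the term $(\xi_i\pm\xi_j)^2$ equals $(y_i+y')^2$ if $\sigma_i=\sigma_j$, and $(y_i-y')^2$ otherwise. Replace it by

$$\Phi\Big(y_i+y',\frac{\sigma_i+\sigma_j}2,u\Big)+\Phi\Big(y_i-y',\frac{\sigma_i-\sigma_j}2,u'\Big),$$

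where $\Phi(t,\pi,u)\triangleq(t-2u+2\pi)^2-30\pi u$ and $u,u'\in[-1,1]$ are new variables. At an $\varepsilon'$-stationary point there are two cases.

*Case I:* $\pi=0$. Then $u=t/2+O(\sqrt{\varepsilon'})$, so $\partial_t\Phi=O(\sqrt{\varepsilon'})$.

*Case II:* $\pi=\pm1$. Then $\pi\,\partial_u\Phi\le-6$, so $u=\pi+O(\varepsilon')$ and $\partial_t\Phi=2t+O(\varepsilon')$.

Thus $(\sigma_iy_i)_i$ is $O(\sqrt{\varepsilon'})$-stationary for $\theta$, whatever the signs $\sigma_i$ are. Now remove negative coefficients with $c=0$, which preserves homogeneity, and rescale. Denoting all variables by $y_a$, we obtain an objective $\frac12y^TJy$ with symmetric $J$ and $J_{ab}\in[0,1]$.

*Step 2: The graph.* Represent each variable by a group $V_a$ of $m$ vertices, where $m$ is a large odd constant. If $J_{ab}>0$, join $V_a$ to $V_b$ (inside $V_a$ if $a=b$) by a simple graph whose adjacency matrix is within $o(m)$, in spectral norm, of the constant matrix with entries $J_{ab}$. Random graphs have this property. Only finitely many are needed, so they can be fixed in advance.

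For each frozen variable, add new vertices adjacent to all of $V_a$ and to nothing else. Take their number larger than the maximum degree of the graph built so far.

Let $s_v=\pm1$ describe a locally maximum cut. Let $y_a$ be the mean of $s$ on $V_a$, and let $h_v$ be the sum of $s$ over the neighbors of $v$. If $a$ is frozen, the added vertices all take the minority sign of $V_a$, since $m$ is odd. They then force all of $V_a$ to take the other sign. So $y_a=\pm1$, as Step 1 requires.

If $a$ is not frozen, local optimality gives $s_vh_v=-|h_v|$ for $v\in V_a$. Hence $h_v(s_v-\tau)\le0$ for every $\tau\in[-1,1]$. By the spectral approximation,

$$\sum_{v\in V_a}\big|h_v-m(Jy)_a\big|=o(m^2).$$

Summing the inequalities over $V_a$ and dividing by $m^2$ gives $(Jy)_a(y_a-\tau)\le o(1)$. For a large enough constant $m$, the point $y$ is therefore $\varepsilon'$-stationary in all unfrozen variables. The graph is simple and unweighted, and it has bounded degree. ∎

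## References

[1] A. Alvarado, G. Scutari, and J.-S. Pang, "A new decomposition method for multiuser DC-programming and its applications," *IEEE Trans. Signal Process.*, 2014; arXiv:1308.3521.

[2] G. Scutari, F. Facchinei, P. Song, D. P. Palomar, and J.-S. Pang, "Decomposition by partial linearization: Parallel optimization of multi-agent systems," *IEEE Trans. Signal Process.*, 2014.

[3] P. Di Lorenzo and G. Scutari, "NEXT: In-network nonconvex optimization," *IEEE Trans. Signal Inf. Process. Netw.*, 2016.

[4] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, 2008.

[5] Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford, "Lower bounds for finding stationary points I," *Math. Program.*, 2020.

[6] H. Sun and M. Hong, "Distributed non-convex first-order optimization and information processing: Lower complexity bounds and rate optimal algorithms," *IEEE Trans. Signal Process.*, 2019.

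[7] H. Zhou, A. Han, A. Takeda, and M. Sugiyama, "The adaptive complexity of finding a stationary point," arXiv:2505.09045.

[8] J. Fearnley, P. W. Goldberg, A. Hollender, and R. Savani, "The complexity of computing KKT solutions of quadratic programs," in *Proc. STOC*, 2024.

[9] A. Deligkas, M. Fasoulakis, and S. D. Ioannidis, "The complexity of KKT points of quadratic programs with polynomially-bounded coefficients," arXiv:2611.03945.

[10] A. A. Schäffer and M. Yannakakis, "Simple local search problems that are hard to solve," *SIAM J. Comput.*, 1991.

[11] R. Elsässer and T. Tscheuschner, "Settling the complexity of local max-cut (almost) completely," in *Proc. ICALP*, 2011; arXiv:1004.5329.

[12] A. Balliu, T. Boudier, F. d'Amore, F. Kuhn, D. Olivetti, G. Schmid, and J. Suomela, "Distributed algorithms for potential problems," arXiv:2507.12038.

[13] L. Blin *et al.*, "Lower bounds for the distributed computation of degeneracy and $k$-core," arXiv:2611.21511.

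[14] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy, "Proof verification and the hardness of approximation problems," *J. ACM*, 1998.

[15] S. Arora and S. Safra, "Probabilistic checking of proofs: A new characterization of NP," *J. ACM*, 1998.

[16] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, and S. Vadhan, "Robust PCPs of proximity, shorter PCPs, and applications to coding," *SIAM J. Comput.*, 2006.

[17] O. Paradise, "Smooth and strong PCPs," in *Proc. ITCS*, 2020.

[18] K. Friedl and M. Sudan, "Some improvements to total degree tests," in *Proc. ISTCS*, 1995; arXiv:1307.3975.

[19] C. H. Papadimitriou and M. Yannakakis, "Optimization, approximation, and complexity classes," *J. Comput. Syst. Sci.*, 1991.

[20] O. Gabber and Z. Galil, "Explicit constructions of linear-sized superconcentrators," *J. Comput. Syst. Sci.*, 1981.

[21] R. Greenlaw, H. J. Hoover, and W. L. Ruzzo, *Limits to Parallel Computation: P-Completeness Theory*. Oxford Univ. Press, 1995.
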